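# Conditional $p$-values for the rank of a noisy matrix and their application in principal component analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of the composite null hypothesis that the mean of a Gaussian matrix has rank at most $r$. Calibration under the least favourable configuration is conservative when some components are weak. Choi, Taylor and Tibshirani therefore proposed to condition on the $r$ leading singular values, but the level of their tests under the rank hypothesis was left open. We prove that these tests exceed their level for every non-zero signal, and that their size can tend to one. We then show that changing $r$ exponents in their formula gives $p$-values that are valid in finite samples, conditionally on the leading singular values, for all dimensions and levels. The new $p$-values are always smaller than the least favourable one. For the spiked covariance model we determine the largest valid common exponent, which is $0.391\ldots$. Finally, we obtain exact error control for sequential estimators of the rank.

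## 1 Introduction

Every principal component analysis requires a decision on the number of components to retain. Suppose that we observe an $N\times m$ matrix $Y=M+Z$, where $M$ is unknown and $Z$ has independent standard normal entries. Let $\lambda_1>\dots>\lambda_m$ be the eigenvalues of $Y^\top Y$, which we call the roots. The decision can be based on tests of the hypotheses $H_r:\operatorname{rank}(M)\le r$, with $\lambda_{r+1}$ as the test statistic.

We call a $p$-value $p$ for $H_r$ *conditionally valid* if
$$\mathrm{pr}(p\le\alpha\mid\lambda_1,\dots,\lambda_r)\le\alpha,\qquad \alpha\in(0,1), \tag{1}$$
under every parameter in $H_r$. Property (1) implies validity in the usual sense. It also protects the test when the decision to carry it out was based on the leading roots.

The least favourable parameter configuration (LFC) for $\lambda_{r+1}$ is reached when $r$ singular values of $M$ tend to infinity. The LFC-based $p$-value is very conservative if some of these components are weak or absent. To remove this effect, Choi et al. (2017) introduced the conditional singular value (CSV) test and its integrated version (ICSV). They proved exactness under a hypothesis that involves the *sample* singular vectors. Under $H_r$ itself, they describe the null distribution as "almost exact" and support this by simulations. It remained open whether these tests keep their level under $H_r$, and how to correct them if they do not. The authors also posed the evaluation of the ICSV integral in larger dimensions as an open problem.

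We answer these questions with an idea from replicability analysis. Hoang and Dickhaus (2019), building on Dickhaus (2013), recalibrate an LFC-based $p$-value conditionally on an observed event. They prove that the result is valid on the whole null hypothesis by comparing an order statistic with its LFC counterpart in the hazard rate or likelihood ratio order. Their null hypothesis states that all but a given number of effects are non-positive, and its LFC is $(\infty,\dots,\infty,0,\dots,0)$. The hypothesis $H_r$ has the same form and the same LFC, with singular values in place of effects. The roots, however, are not order statistics of independent variables, so the ordering requires a new proof. This is our main technical result, Theorem 3.

Tests for the rank have a long history. LFC-based calibrations go back to Schott (1984) and Kritchman and Nadler (2008). Lawley (1956), James (1969) and Muirhead (1978) developed approximate conditional distributions for well-separated leading roots. The CSV test extends the Kac–Rice test of Taylor et al. (2016), which covers $r=0$. For $r=m-1$, Guggenberger et al. (2019) use Muirhead's approximation with the largest root as the conditioning variable, and Hoekstra and Windmeijer (2026) use the second smallest root. Both papers verify the unconditional size of tabulated critical values numerically, for three levels and up to twenty degrees of freedom. The latter asks for feasible ways to condition on more roots. Conditional $p$-values for one-sided hypotheses were studied by Zhao et al. (2019) and Ellis et al. (2020). To our knowledge, no explicit test for $H_r$ with $r\ge1$ has previously been proved to satisfy (1).

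## 2 Model setup

Let $N>m\ge2$. Let $U=(u_1,\dots,u_m)$ be a uniformly distributed $N\times m$ matrix with orthonormal columns, and let $V=(v_1,\dots,v_m)$ be an independent, uniformly distributed orthogonal matrix. For $M\in\mathbb R^{N\times m}$ put
$$F_M(\lambda)=E\exp\Big(\sum_{j=1}^m\lambda_j^{1/2}u_j^\top Mv_j\Big).$$

We make the following general assumption.

**(GA)** The observed roots $\lambda_0>\lambda_1>\dots>\lambda_m>0$, where $\lambda_0\le\infty$ is a constant, have a density proportional to
$$F(\lambda)\prod_{j}\phi(\lambda_j)\prod_{i<j}(\lambda_i-\lambda_j),\qquad F=\int F_M\,\mu(dM)<\infty.$$
The function $\phi$ is known, positive and continuous, and the measure $\mu$ is unknown.

The hypothesis $H_r$, for $0\le r<m$, states that $\mu$ is concentrated on matrices of rank at most $r$. We write $q=m-r$.

**Example 1.** The following models fulfil (GA).

*Model 1 (fixed signal).* Let $Y=M+Z$ as above. The likelihood ratio against $M=0$ is proportional to $\exp\operatorname{tr}(M^\top Y)$. Averaging it over the singular vectors gives (GA) with $F=F_M$, $\lambda_0=\infty$ and $\phi(x)=x^{(N-m-1)/2}\exp(-x/2)$. This is the model of Choi et al. (2017).

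*Model 2 (spiked covariance).* The rows of $Y$ are independent $N(0,\Sigma)$, where $\Sigma-I$ is positive semidefinite of rank at most $r$. This is Model 1 with a random $M$ of rank at most $r$. Up to a constant,
$$F(\lambda)=E\exp\Big(\sum_j\lambda_jv_j^\top\Theta v_j\Big),\qquad\Theta=(I-\Sigma^{-1})/2. \tag{2}$$

*Model 3 (unknown covariance).* The rows of $Y-M$ are independent $N(0,\Sigma)$, and an independent Wishart matrix $W$ with scale $\Sigma$ and $n\ge m$ degrees of freedom is observed. The roots are the eigenvalues of $S^{-1}Y^\top Y$, where $S=Y^\top Y+W$. By invariance we may take $\Sigma=I$. Under $M=0$, the matrix $YS^{-1/2}$ is independent of $S$ and invariant under left and right rotations. Hence (GA) holds with $F=E\,F_{MS^{1/2}}$, $\lambda_0=1$ and $\phi(x)=x^{(N-m-1)/2}(1-x)^{(n-m-1)/2}$. Conditioning on one block of variables shows that squared canonical correlations are covered as well.

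## 3 The conditional $p$-values

### 3.1 General properties

Fix $r$, the leading roots $\lambda_1,\dots,\lambda_r$, and exponents $e=(e_1,\dots,e_r)\in[0,1]^r$. Put
$$w_e(x)=\phi(x)\prod_{i=1}^r(\lambda_i-x)^{e_i}.$$
Let $Q_e$ be the distribution on $\{\lambda_r>x_1>\dots>x_q>0\}$ whose density is proportional to $\prod_jw_e(x_j)\prod_{j<l}(x_j-x_l)$.

**Definition 1.** The conditional $p$-values for $H_r$ are
$$p_r^e=Q_e(x_1>\lambda_{r+1}),\qquad \tilde p_r^e=Q_e(x_1>\lambda_{r+1}\mid x_2=\lambda_{r+2},\dots,x_q=\lambda_m).$$

We write $e=t$ if all exponents equal $t$. In Model 1, $\tilde p_r^1$ is the CSV $p$-value and $p_r^1$ is the ICSV $p$-value. The choice $e=1/2$ corresponds to the approximation of James and Muirhead.

In Models 1 and 2, the LFC-based $p$-value is $p_r^{LFC}=1-G(\lambda_{r+1})$. Here $G$ is the distribution function of the largest root of a $q\times q$ standard Wishart matrix with $N-r$ degrees of freedom.

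**Theorem 1.** *Let $r\ge1$.*

1. *Both $p_r^e$ and $\tilde p_r^e$ are non-increasing in each $e_i$.*
2. *In Models 1 and 2,*
$$p_r^e\le p_r^0=\frac{G(\lambda_r)-G(\lambda_{r+1})}{G(\lambda_r)}<p_r^{LFC}.$$
3. *Let $B(t)$ be the skew-symmetric matrix with entries*
$$B_{jl}(t)=\int_0^t\!\!\int_0^t\operatorname{sgn}(y-x)\,x^{j-1}y^{l-1}w_e(x)w_e(y)\,dx\,dy,\qquad j,l\le q.$$
*If $q$ is odd, add a last row and column with $B_{j,q+1}(t)=\int_0^tx^{j-1}w_e(x)\,dx$. Then*
$$p_r^e=1-\{\det B(\lambda_{r+1})/\det B(\lambda_r)\}^{1/2}.$$

By Part 2, $p_r^0$ is the LFC-based $p$-value recalibrated on the event that the test statistic lies below $\lambda_r$. This is the counterpart of the construction of Hoang and Dickhaus (2019). Part 3 replaces the $q$-fold ICSV integral by $O(q^2)$ double integrals and two determinants. It is a direct application of de Bruijn (1955), whose formula was used for the unconditional law of the largest root by Chiani (2014).

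### 3.2 Conditions for validity

Given the leading roots, the law of the remaining ones has a density with respect to $Q_e$ that is proportional to
$$R_e(x)=F(\lambda_1,\dots,\lambda_r,x_1,\dots,x_q)\prod_{i=1}^r\prod_{j=1}^q(\lambda_i-x_j)^{1-e_i}. \tag{3}$$
The next result translates the likelihood ratio criterion of Hoang and Dickhaus (2019) to this setting.

**Theorem 2.** *If $R_e$ is non-increasing in each $x_j$, then $p_r^e$ and $\tilde p_r^e$ have convex conditional distribution functions given $\lambda_1,\dots,\lambda_r$, and they fulfil (1). If $R_e$ is strictly increasing in each $x_j$, then these distribution functions are strictly concave, and (1) is violated for every $\alpha$.*

The function $F$ increases in $x_j$, while the product in (3) decreases. We therefore have to bound the growth of $F$, uniformly over $H_r$. Let $a=(N-m+1)/2$ and $b=(r+1)/2$. For $z\ge0$ define probabilities on $n=0,1,\dots$ by
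$$\pi_n(z)\propto\frac{(1/2)_n\,z^n}{n!\,(a)_n(b)_n},$$
where $(\cdot)_n$ is the rising factorial, and put
$$\gamma_r=r\,\sup_{z\ge0}\sum_{n\ge0}\frac{\pi_n(z)}{2n-1}.$$

**Theorem 3.** *Let $r\ge1$. Then $0<\gamma_r\le2r/5$. Take any $\gamma\ge\gamma_r$ and put*
$$e_i=\tfrac12\min\{1,(r-i+1-\gamma)_+\},\qquad i=1,\dots,r. \tag{4}$$
*Under (GA) and $H_r$, the function $R_e$ is non-increasing in each $x_j$. Hence $p_r^e$ and $\tilde p_r^e$ are conditionally valid.*

**Corollary 1.** *Let $e$ be given by (4). In Models 1 and 2, the test that rejects if $p_r^e\le\alpha$ has level $\alpha$, and its rejection region strictly contains that of the LFC-based test.*

**Remark 1.**

1. The choice $\gamma=r$ gives $e=0$, so plain truncation is always valid. With $\gamma=2r/5$ we obtain $e=0.3$ for $r=1$, $e=(0.5,0.1)$ for $r=2$, and $e=(0.5,0.4,0)$ for $r=3$. Using $\gamma_r$ itself requires a one-dimensional maximization.
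2. Let $c\in(0,1)$. The randomized $p$-value of Hoang and Dickhaus (2019) equals $p_r^e/c$ if $p_r^e\le c$, and an independent uniform variable otherwise. It is conditionally valid as well, because a convex distribution function $\Psi$ on $[0,1]$ with $\Psi(0)=0$ fulfils $\Psi(ct)+t\{1-\Psi(c)\}\le t$.

**Example 2.** In Model 1, let $N=3$, $m=2$, $r=1$ and $(\lambda_1,\lambda_2)=(6,4.5)$. Then $\phi(x)=\exp(-x/2)$, and
$$p_1^{LFC}=0.105,\qquad p_1^0=0.059,\qquad p_1^{0.3}=0.035,\qquad p_1^1=0.011.$$
The first three $p$-values are valid. The last one is not, as we show next.

## 4 Conditional $p$-values in principal component analysis

### 4.1 The level of the CSV and ICSV tests

**Theorem 4.** *Consider Model 1 and any $\alpha\in(0,1)$.*

1. *If $1\le\operatorname{rank}(M)\le r$, then the CSV and ICSV tests reject $H_r$ with probability greater than $\alpha$. This holds conditionally on every value of $(\lambda_1,\dots,\lambda_r)$, and thus also unconditionally.*
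2. *Let $N=2n$, $m=n+2$ and $r=n$, and let $M$ have rank $n$ with all non-zero singular values equal to $20\sqrt n$. Then both tests reject the true hypothesis $H_r$ with probability tending to one as $n\to\infty$.*

There is no conflict with the exactness results of Choi et al. (2017), because their data-dependent hypothesis does not follow from $H_r$.

### 4.2 The best common exponent

Let $I_0$ and $I_1$ be the modified Bessel functions, and define
$$\beta(\zeta)=\zeta\Big\{1-\frac{I_1(\zeta)}{I_0(\zeta)}\Big\},\qquad e^*=1-\sup_{\zeta\ge0}\beta(\zeta).$$
We have $\beta(0)=0$ and $\beta(\zeta)=1/2+1/(8\zeta)+O(\zeta^{-2})$ for large $\zeta$. Thus the supremum is attained at some $\zeta^*$, and $e^*<1/2$. Numerically, $\zeta^*\approx1.7$ and $e^*\approx0.391$.

**Theorem 5.**

1. *In Model 2, $p_r^{e^*}$ and $\tilde p_r^{e^*}$ are conditionally valid for all $N>m>r\ge1$.*
2. *Let $r=1$, $m=2$ and $e\in(e^*,1]$. For every $N$ and $\alpha$, there is a null parameter in Model 2, and also one in Model 1, under which $p_1^e$ violates (1).*

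Hence $e^*$ is exactly the largest common exponent that is conditionally valid throughout the spiked covariance model. In particular, the classical exponent $1/2$ does not give (1).

## 5 Estimation of the rank

### 5.1 Motivation

Let $r_0$ be the true rank and let $P_k$ be a $p$-value for $H_{k-1}$, $k=1,\dots,m$. Choi et al. (2017) estimate $r_0$ by applying a stopping rule of G'Sell et al. (2016) to their $p$-values. The two rules of the latter paper, StrongStop and ForwardStop, are
$$\hat r_S=\max\Big\{k:\prod_{j=k}^mP_j^{1/j}\le\frac{\alpha k}m\Big\},\qquad \hat r_F=\max\Big\{k:-\frac1k\sum_{j=1}^k\log(1-P_j)\le\alpha\Big\},$$
where $\max\emptyset=0$. G'Sell et al. (2016) prove that
$$\mathrm{pr}(\hat r_S>r_0)\le\alpha,\qquad E\,\frac{(\hat r_F-r_0)_+}{\max(\hat r_F,1)}\le\alpha, \tag{5}$$
provided that $P_{r_0+1},\dots,P_m$ are independent, uniformly distributed, and independent of $P_1,\dots,P_{r_0}$. By Theorem 4, this assumption fails for the CSV and ICSV $p$-values whenever $1\le r_0<m$.

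### 5.2 Error control

**Theorem 6.** *Assume (GA). Let $P_k=p_{k-1}^e$, where for each $k\ge2$ the exponents are given by (4), or by $e=e^*$ in Model 2. Then there are independent uniform variables $U_{r_0+1},\dots,U_m$, independent of $P_1,\dots,P_{r_0}$, such that $U_k\le P_k$ for all $k>r_0$. Consequently, both inequalities in (5) hold.*

## 6 Discussion

The calibration $e=1$ is exact only in the absence of a signal, and it is liberal under every other parameter in the rank hypothesis. The calibration (4) is conditionally valid in all dimensions. In Models 1 and 2 it also improves uniformly on the LFC-based test.

Some limitations should be stated. We have found the best common exponent only in Model 2. We do not claim that (4) is optimal in Model 1. There, for $r=1$, the best exponent that is valid in all dimensions lies between $0.3$ and $e^*$. In Model 3 we prove validity, but no dominance over the LFC-based test. Theorem 5 concerns conditional validity and makes no statement about the unconditional size of the tests of Guggenberger et al. (2019) and Hoekstra and Windmeijer (2026).

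Finally, Models 1 and 2 assume Gaussian noise of known variance. We have studied neither the size of the power gain nor the numerical stability of the determinants in Theorem 1.

## Appendix A. Some concepts of stochastic ordering

A density $f$ is multivariate totally positive of order two (MTP$_2$) if $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$. Under such a density, the conditional law of $(x_2,\dots,x_q)$ given $x_1=t$ is stochastically increasing in $t$ (Karlin and Rinott, 1980, Section 4). The use of this property for Wishart roots goes back to Dykstra and Hewett (1978) and Perlman and Olkin (1980).

**Lemma 1.** *Let $w>0$ on $(0,t_0)$, where $t_0\le\infty$. Let $Q$ have a density proportional to $\prod_jw(x_j)\prod_{j<l}(x_j-x_l)$ on $\{t_0>x_1>\dots>x_q>0\}$. If an integrable function $R\ge0$ is non-increasing in each coordinate, then so is $t\mapsto E_Q(R\mid x_1=t)$. In other words, reweighting $Q$ by $R$ makes $x_1$ smaller in the likelihood ratio order. If $R$ is strictly increasing in each coordinate, then the conditional expectation is strictly increasing.*

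*Proof.* The density is a product of univariate factors and of the TP$_2$ factors $(x_j-x_l)_+$, so it is MTP$_2$. For $t<t'$, first replace $R(t,\cdot)$ by $R(t',\cdot)$. Then replace the conditional law given $x_1=t$ by the one given $x_1=t'$. Both changes move the expectation in the stated direction, and in the strict case the first change is strict. $\square$

## Appendix B. Some results regarding zonal polynomials

Let $C_\kappa$ be the zonal polynomials on symmetric $r\times r$ matrices, indexed by partitions $\kappa_1\ge\dots\ge\kappa_r\ge\kappa_{r+1}=0$. Let $H$ be uniform on the orthogonal group $O(r)$. We use three published facts.

**(Z1)** Let $M_1\in\mathbb R^{K\times r}$ with $K\ge r$, and let $U_1$ be an independent, uniform $K\times r$ matrix with orthonormal columns. Then
$$g(T)=E\exp\operatorname{tr}\{M_1^\top U_1(HTH^\top)^{1/2}\}$$
extends to an entire function $\sum_\kappa a_\kappa C_\kappa(T)$ with all $a_\kappa\ge0$ (James, 1964; Muirhead, 1982, Sections 7.2–7.4).

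**(Z2)** For $x\ge0$, the polynomial $S\mapsto C_\kappa(xI+S)$ is a non-negative linear combination of zonal polynomials. This is the generalized binomial expansion (Muirhead, 1982, Section 7.5), whose coefficients are non-negative (Sahi, 2011).

**(Z3)** Let $S_{[k]}$ be the upper left $k\times k$ block of $S$, and put $D_\kappa(S)=\prod_{k=1}^r(\det S_{[k]})^{\kappa_k-\kappa_{k+1}}$. Then $C_\kappa(S)=C_\kappa(I)\,E\,D_\kappa(HSH^\top)$, with $C_\kappa(I)>0$ (Faraut and Korányi, 1994, Chapter XI).

## Appendix C. Proofs

### Proof of Theorem 1

Raising $e_i$ reweights $Q_e$ by a function that is non-increasing in each coordinate. Part 1 thus follows from Lemma 1, and for $\tilde p_r^e$ from the same argument in one dimension.

In Models 1 and 2, $Q_0$ is the law of the roots of the Wishart matrix that defines $G$, conditioned on $x_1<\lambda_r$. Since $G(\lambda_r)<1$, Part 2 follows.

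Let $J(t)$ be the integral of the unnormalized density of $Q_e$ over $\{x_1<t\}$. Up to a sign, the integrand is $\det\{x_l^{j-1}w_e(x_l)\}_{j,l}$. By de Bruijn (1955), its integral over the ordered region is the Pfaffian of $B(t)$, up to a sign. Hence $J(t)^2=\det B(t)$, and $p_r^e=1-J(\lambda_{r+1})/J(\lambda_r)$. $\square$

### Proof of Theorem 2

Under $Q_e$, the $p$-value $p_r^e$ is uniform and is a strictly decreasing function of $x_1$. By (3), its true conditional density at $u$ is proportional to $E_{Q_e}(R_e\mid x_1=t_u)$, where $t_u$ is the upper $u$-quantile of $x_1$ under $Q_e$.

By Lemma 1, this density is non-decreasing in $u$ in the first case and strictly decreasing in the second. The distribution function is therefore convex and below the diagonal, or strictly concave and above it. For $\tilde p_r^e$, argue in the same way with $x_2,\dots,x_q$ fixed, and then average over these variables. $\square$

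### Proof of Theorem 3

Fix an index $j>r$. Write $x=\lambda_j\in(0,\lambda_r)$, $\Delta_i=\lambda_i-x$ and $\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_r)$. It suffices to show that
$$\frac{\partial F_M}{\partial x}\le F_M\sum_{i=1}^r\frac{1-e_i}{\Delta_i}\qquad\text{whenever }\operatorname{rank}(M)\le r. \tag{6}$$
Indeed, (6) says that $F_M\prod_i\Delta_i^{1-e_i}$ is non-increasing in $x$, and this property is preserved under integration over $M$.

**Step 1: a formula for the derivative.** Condition on the pairs $(u_l,v_l)$ with $l>r$ and $l\ne j$. The remaining vectors form uniform frames in the orthogonal complements, which have dimensions $K=N-q+1$ and $r+1$. So $F_M$ is a mixture of functions $F_{M'}(\lambda_1,\dots,\lambda_r,x)$ with $M'\in\mathbb R^{K\times(r+1)}$ of rank at most $r$. The mixing weights do not depend on $\lambda_1,\dots,\lambda_r$ or $x$. We may thus assume that $M$ is of size $K\times(r+1)$, and, after a rotation, that $M=(M_1,0)$. Note that $K-r=2a$.

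Let $D=\operatorname{diag}(\lambda_1,\dots,\lambda_r,x)^{1/2}$. Let $V_1$ consist of the first $r$ rows of $V$, and let $(\xi^\top,\xi_0)$ be the last row, which is uniform on the unit sphere of $\mathbb R^{r+1}$. Given $V$, the matrix $UDV_1^\top$ is invariant under left rotations and has Gram matrix $T=V_1D^2V_1^\top$. Since $HV_1$ has the same law as $V_1$, we obtain $F_M=E\,g(T)$, with $g$ as in (Z1).

Let $V_{11}$ be the left $r\times r$ block of $V_1$. Then $T=xI+V_{11}\Delta V_{11}^\top$ and $V_{11}^\top V_{11}=I-\xi\xi^\top$. As $g$ depends only on the eigenvalues of its argument, $F_M=E\,\psi(\xi)$ with
$$\psi(\xi)=g\big(xI+\Delta^{1/2}(I-\xi\xi^\top)\Delta^{1/2}\big)=g\big(\Lambda-\Delta^{1/2}\xi\xi^\top\Delta^{1/2}\big), \tag{7}$$
where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_r)$. In the last expression, $x$ enters only through the products $\Delta_i^{1/2}\xi_i$. The chain rule gives
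$$\frac{\partial F_M}{\partial x}=\sum_{i=1}^r\frac{A_{ii}}{2\Delta_i},\qquad A=A(\psi)=-E\{\xi\,\nabla\psi(\xi)^\top\}. \tag{8}$$
The matrix $A(\psi)$ is linear in $\psi$. For orthogonal $O$, replacing $\psi(\xi)$ by $\psi(O\xi)$ replaces $A$ by $O^\top AO$.

**Step 2: a bound for each diagonal entry.** We show that
$$A_{ii}\le2F_M,\qquad i=1,\dots,r. \tag{9}$$
By (Z1) and (Z2), the Taylor series of $S\mapsto g(xI+S)$ is a non-negative combination of zonal polynomials. The function is entire, so the series may be differentiated termwise.

Apply (Z3) and write $H\Delta^{1/2}=LO$, with $L$ lower triangular and $O$ orthogonal. We have $D_\kappa(LXL^\top)=D_\kappa(LL^\top)D_\kappa(X)$. By (7), $\psi$ is therefore a non-negative mixture of functions $\psi_\kappa(O\xi)$, where
$$\psi_\kappa(\xi)=D_\kappa(I-\xi\xi^\top)=\prod_{k=1}^rS_k^{\kappa_k-\kappa_{k+1}},\qquad S_k=1-\xi_1^2-\dots-\xi_k^2.$$
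The function $\psi_\kappa$ is even in each coordinate, so $A(\psi_\kappa)$ is diagonal. It thus suffices to bound each diagonal entry of $A(\psi_\kappa)$ by $2E\psi_\kappa$.

Let $\ell$ be the number of non-zero parts of $\kappa$. For $i>\ell$ the entry is zero, so let $i\le\ell$. With $S_0=1$, the ratios $\eta_l=\xi_l^2/S_{l-1}$ are independent $\mathrm{Beta}(1/2,(r+1-l)/2)$ variables, and $\psi_\kappa=\prod_l(1-\eta_l)^{\kappa_l}$. After reweighting by $\psi_\kappa$, they are independent $\mathrm{Beta}(1/2,(h_l+1)/2)$ variables, where $h_l=2\kappa_l+r-l$.

For $i\le k\le\ell$ we have $\xi_i^2/S_k=\eta_i\prod_{l=i}^k(1-\eta_l)^{-1}$. The reweighted expectation of this ratio is
$$t_k=\frac1{h_i-1}\prod_{l=i+1}^k\frac{h_l}{h_l-1}.$$
For $k<\ell$ we have $2(\kappa_k-\kappa_{k+1})=h_k-1-h_{k+1}$ and $h_{k+1}t_k=(h_{k+1}-1)t_{k+1}$. The following sum therefore telescopes:
$$\frac{A_{ii}(\psi_\kappa)}{E\psi_\kappa}=\sum_{k=i}^\ell2(\kappa_k-\kappa_{k+1})t_k=1-(h_\ell-1)t_\ell+2\kappa_\ell t_\ell=1+(1-r+\ell)t_\ell .$$
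If $\ell<r$, this is at most one. If $\ell=r$, then $h_l\ge r-l+2$ for all $l$, and so
$$t_r\le\frac1{r-i+1}\prod_{l=i+1}^r\frac{r-l+2}{r-l+1}=1.$$
This proves (9).

**Step 3: a bound for sums of diagonal entries.** We show that
$$\sum_{i\in\mathcal I}A_{ii}\le(|\mathcal I|+\gamma_r)F_M,\qquad\mathcal I\subseteq\{1,\dots,r\}. \tag{10}$$
First, $\gamma_r>0$, because $\pi_1(z)>\pi_0(z)$ for large $z$.

Write $\xi=(1-\sigma)^{1/2}\omega$. Here $\omega$ is uniform on the unit sphere of $\mathbb R^r$, and $\sigma=\xi_0^2$ is an independent $\mathrm{Beta}(1/2,r/2)$ variable. Put $f_\omega(\sigma)=\psi(\xi)$. The spherical Laplacian of $\omega_i^2$ is $2-2r\omega_i^2$, so integration by parts on the sphere gives
$$E\{\xi_i\partial_i\psi-\omega_i^2\,\xi^\top\nabla\psi\}=E\{(r\omega_i^2-1)\psi\}.$$
For $r=1$ both sides vanish. Since $\xi^\top\nabla\psi=-2(1-\sigma)f_\omega'(\sigma)$, it follows that
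$$A_{ii}=F_M+E\big[\omega_i^2\{2(1-\sigma)f_\omega'(\sigma)-rf_\omega(\sigma)\}\big]. \tag{11}$$

Now fix $\omega$ and put $y=\Delta^{1/2}\omega$. By (7), $f_\omega(\sigma)=g(T_0+\sigma yy^\top)$, where $T_0=\Lambda-yy^\top$ is positive definite. Let $(U_1,u)$ be a uniform $K\times(r+1)$ matrix with orthonormal columns. The matrix $(U_1T_0^{1/2}+\sigma^{1/2}uy^\top)H^\top$ is invariant under left rotations and has Gram matrix $H(T_0+\sigma yy^\top)H^\top$. We may therefore use it to evaluate $g$.

Given $U_1$ and $H$, the vector $u$ is uniform on the unit sphere of a space of dimension $2a$. Averaging over $u$ shows that $f_\omega$ is a non-negative mixture of the functions
$$f(\sigma)=\sum_{n\ge0}\frac{(z\sigma)^n}{n!\,(a)_n},\qquad z\ge0.$$
The moments of the Beta distribution give, for all $n\ge0$,
$$E\sigma^n=\frac{(1/2)_n}{(b)_n},\qquad E\{2n(1-\sigma)\sigma^{n-1}-r\sigma^n\}=\frac r{2n-1}\,E\sigma^n.$$
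Hence each of these functions fulfils
$$E\{2(1-\sigma)f'-rf\}=r\,Ef\,\sum_n\frac{\pi_n(z)}{2n-1}\le\gamma_r\,Ef.$$
Insert this into (11) and use $\sum_{i\in\mathcal I}\omega_i^2\le1$. This proves (10).

**Step 4: summation by parts.** Formula (4) gives
$$\sum_{i=k}^r2(1-e_i)=(r-k+1)+\min(r-k+1,\gamma).$$
By (9) and (10), we thus have $\sum_{i\ge k}A_{ii}\le F_M\sum_{i\ge k}2(1-e_i)$ for every $k$. The sequence $1/\Delta_i$ is positive and increasing in $i$, so it is a non-negative combination of the indicators of $\{i\ge k\}$. Together with (8), this yields (6).

**Step 5: the bound $\gamma_r\le2r/5$.** Put $t=\pi_1/\pi_0=z/(2ab)$. Since $a,b\ge1$,
$$\frac{\pi_{n+1}}{\pi_n}=\frac{z(n+1/2)}{(n+1)(n+a)(n+b)}\ge\frac{(2n+1)t}{(n+1)^3}.$$
So $\pi_2\ge3t^2\pi_0/8$ and $\pi_3\ge5t^3\pi_0/72$. Dropping the non-positive terms with $n\ge4$, we obtain
$$15\sum_n\pi_n\Big(\frac1{2n-1}-\frac25\Big)\le-21\pi_0+9\pi_1-\pi_2-3\pi_3\le\pi_0\Big(-21+9t-\frac{3t^2}8-\frac{5t^3}{24}\Big).$$
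The tangent inequalities $t^2\ge9t-81/4$ and $t^3\ge27t-54$ show that the last bracket is below $-2$. $\square$

### Proof of Corollary 1

Theorem 3 gives the level, and Part 2 of Theorem 1 gives the inclusion. If $\lambda_r$ is small and $\lambda_{r+1}$ is sufficiently close to $\lambda_r$, then $p_r^0<\alpha<p_r^{LFC}$. Thus the two rejection regions differ by a set of positive probability. $\square$

### Proof of Theorem 4

Changing the signs of the vectors $u_j$ shows that $F_M=E\prod_j\cosh(\lambda_j^{1/2}u_j^\top Mv_j)$. For $M\ne0$, this is strictly increasing in every root. Since $R_1=F_M$, Part 1 follows from Theorem 2.

For Part 2, rotate so that $Y=(Y_1,Z_2)$, where the $2n\times2$ block $Z_2$ has mean zero. Put
$$T=Y_1^\top Y_1,\qquad X=T^{-1/2}Y_1^\top Z_2,\qquad W=Z_2^\top Z_2-X^\top X.$$
These three matrices are independent. The $n\times2$ matrix $X$ is standard normal, and $W$ is a $2\times2$ standard Wishart matrix with $n$ degrees of freedom. Both $W/n$ and $X^\top X/n$ tend to $I$ in probability.

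With probability tending to one, the operator norm of $Z$ is at most $2.5\sqrt n$. On this event $T\succeq306.25\,nI$ and $\lambda_1\le506.25\,n$, so that $s=\sum_{i\le r}1/\lambda_i$ fulfils $2s\ge1/254$.

For $x$ below the smallest eigenvalue of $T$, the Schur complement of $T-xI$ in $Y^\top Y-xI$ is
$$\Xi(x)=W-xI-xX^\top(T-xI)^{-1}X.$$
The number of negative eigenvalues of $\Xi(x)$ equals the number of roots below $x$. Put $c=300n/301$. With probability tending to one,
$$\Xi(c)\succ0,\qquad\Xi(2n)\prec0,\qquad I\preceq-\Xi'(x)\preceq2I\quad(0\le x\le2n).$$
The first relation uses $(300/301)(1+1/305.25)<1$. It follows that $c<\lambda_{r+2}<\lambda_{r+1}<2n$.

*The ICSV test.* The function $(1-x/\lambda_i)_+\exp(x/\lambda_i)$ is non-increasing in $x\ge0$. Apply Lemma 1 with $w(x)=\phi(x)\exp(-sx)$ on $(0,\infty)$. This gives
$$p_r^1\le1-G\{(1+2s)\lambda_{r+1}\}\le1-G\Big(\frac{255}{254}\cdot\frac{300}{301}\,n\Big).$$
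The factor in front of $n$ exceeds one, and the largest eigenvalue of $W/n$ tends to one. So the bound tends to zero.

*The CSV test.* For $x\ge c$, the logarithmic derivative of $w_1(x)$ is at most $n/(2c)-1/2-s\le-\delta$, where $\delta=(1/254-1/300)/2>0$. The reference density of $x_1$ is proportional to $(x-\lambda_{r+2})w_1(x)$ on $(\lambda_{r+2},\lambda_r)$. Thus $\tilde p_r^1$ is at most the probability that a Gamma variable with shape $2$ and rate $\delta$ exceeds the gap $d=\lambda_{r+1}-\lambda_{r+2}$. It remains to show that $d\to\infty$ in probability.

Let $x^\circ$ be the zero of $\Xi_{11}$ below the spectrum of $T$. It lies in $[\lambda_{r+2},\lambda_{r+1}]$ and is a function of $(T,X,W_{11})$. The two ordered eigenvalues of $\Xi(x)$ are $2$-Lipschitz on $[0,2n]$, and they vanish at $\lambda_{r+2}$ and $\lambda_{r+1}$, respectively. Hence $|\Xi_{12}(x^\circ)|\le2d$. Given $(T,X,W_{11})$, the variable $\Xi_{12}(x^\circ)$ is a shift of $W_{12}\sim N(0,W_{11})$. Since $W_{11}\to\infty$ in probability, so does $d$. $\square$

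### Proof of Theorem 5

For Part 1, apply Step 1 of the proof of Theorem 3 to the representation (2), conditioning only on the vectors $v_l$. Formulas (7) and (8) remain true with $g(T)=E\exp\operatorname{tr}(\Theta_1HTH^\top)$, for some positive semidefinite $r\times r$ matrix $\Theta_1$. So $\psi$ is a non-negative mixture of functions $\psi_S(\xi)=\exp(-\xi^\top S\xi)$ with $S$ positive semidefinite.

In an eigenbasis of $S$, with eigenvalues $s_i$, the matrix $A(\psi_S)$ is diagonal with entries $2s_iE(\xi_i^2\psi_S)$. Given the other coordinates, $(\xi_i,\xi_0)$ is uniform on a circle of some radius $\rho$. Then $s_i\xi_i^2=\zeta(1-\cos\vartheta)$, where $\zeta=s_i\rho^2/2$ and $\vartheta$ is a uniform angle. Moreover,
$$\frac{E[\zeta(1-\cos\vartheta)\exp(\zeta\cos\vartheta)]}{E\exp(\zeta\cos\vartheta)}=\beta(\zeta)\le1-e^*.$$
Therefore $A(\psi)\preceq2(1-e^*)(E\psi)I$. By (8), inequality (6) holds for $F$ with $e=e^*$, and Theorem 2 applies.

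For Part 2, let $L$ be large, $\theta=2\zeta^*/L$ and $\Theta=\operatorname{diag}(\theta,0)$, and let $\lambda_1\in[L,L+1]$. By (2),
$$F(\lambda_1,x)=\exp\{\theta(\lambda_1+x)/2\}\,I_0\{\theta(\lambda_1-x)/2\},$$
and hence
$$(\log R_e)'(x)=\frac{\beta\{\theta(\lambda_1-x)/2\}-(1-e)}{\lambda_1-x}.$$
For each fixed $x$, it follows that $L\{R_e(x)/R_e(0)-1\}\to(e-e^*)x$ as $L\to\infty$.

The left-hand side is bounded in absolute value by a constant multiple of $x$. For $x\le L/2$ this follows from $|(\log R_e)'|\le2/L$. For $x>L/2$ it follows from $R_e(x)/R_e(0)\le\exp(\theta\lambda_1)$, which is bounded.

The density of $Q_e$ converges to the density of a variable $\chi\sim\chi^2_{N-1}$ and is dominated by a multiple of it. Let $c_\alpha$ be the upper $\alpha$-quantile of $\chi$. Dominated convergence yields, uniformly in $\lambda_1\in[L,L+1]$,
$$L\{\mathrm{pr}(p_1^e\le\alpha\mid\lambda_1)-\alpha\}\to(e-e^*)\operatorname{Cov}(\chi,\mathbf 1\{\chi>c_\alpha\})>0.$$
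So (1) fails in Model 2 for large $L$. The conditional law in Model 2 is a mixture of conditional laws from Model 1 with $\operatorname{rank}(M)\le1$. Hence (1) also fails for one of these. $\square$

### Proof of Theorem 6

For $k>r_0$, let $\Psi_k$ be the conditional distribution function of $P_k$ given $\lambda_1,\dots,\lambda_{k-1}$. It is continuous. By Theorem 3 or Theorem 5 it fulfils $\Psi_k(t)\le t$, and for $k=1$ it is the uniform distribution function.

Put $U_k=\Psi_k(P_k)\le P_k$. Then $U_k$ is uniform, is independent of $\lambda_1,\dots,\lambda_{k-1}$, and is a function of $\lambda_1,\dots,\lambda_k$. Since $P_1,\dots,P_{r_0}$ are functions of $\lambda_1,\dots,\lambda_{r_0}$, the first assertion follows.

Replacing $P_k$ by $U_k$ for all $k>r_0$ cannot decrease $\hat r_S$ or $\hat r_F$. Both error measures in (5) are non-decreasing in the estimator. After the replacement, the results of G'Sell et al. (2016) apply. $\square$
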